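\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{\Large From Linear to Submodular Maximization\\
with Any Number of Knapsack Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard approach to maximizing a submodular function under knapsack
constraints is to round a solution of the multilinear relaxation. Good rounding
schemes are known when the constraints are few, when the budgets are large
compared with their number, and for several structured families of matrices.

We determine for which cost matrices such a rounding exists. Suppose that,
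for every budget vector, the integral optimum of the \emph{linear} packing
problem with matrix $A$ is at least $\beta$ times the fractional optimum.
We show that the multilinear relaxation of every non-negative submodular
function can then be rounded within a factor $\beta^2/8$, and that $A$ has a
contention resolution scheme of balance $\beta^2/8$. The bound is independent of
the size of $A$, and the exponent $2$ is optimal. We also show that the
multilinear relaxation can be rounded with vanishing loss for large budgets if
and only if the linear relaxation can. In both cases the rounding algorithm makes
a single call to an algorithm for linear objectives. Finally, we prove that
bounded integrality gaps are preserved when a fixed number of packing systems are
intersected.
\end{abstract}

\section{Introduction}

A function $f:2^U\to\mathbb{R}$ on the subsets of a finite universe $U$ is
\emph{submodular} if the marginal value $f_S(i)=f(S\cup\{i\})-f(S)$ satisfies
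\[
f_S(i)\ge f_T(i)\qquad\text{whenever } S\subseteq T \text{ and } i\notin T .
\]
Coverage functions and cut functions are the basic examples. We study the
maximization of a non-negative submodular function, not necessarily monotone,
subject to $d$ knapsack constraints, where $d$ is \emph{arbitrary}. The input
consists of a value oracle for $f$, a non-negative cost matrix $A$ with $d$ rows
and one column per element, and a budget vector $L$. A set $S$ is
\emph{feasible} if $A\one_S\le L$. After deleting the elements that are
infeasible on their own, deleting zero rows and scaling the others, we may assume
that $A\in[0,1]^{d\times U}$ and that all budgets are at least $1$. The instance
has \emph{width} $W\ge1$ if all budgets are at least $W$.

For $x\in[0,1]^U$ write $R\sim x$ if the random set $R$ contains each element $i$
independently with probability $x_i$. The \emph{multilinear extension} of $f$,
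also called its extension by expectation, is $F(x)=\E[f(R)]$ for $R\sim x$. The
\emph{continuous problem} is to maximize $F$ over
\[
P(L)=\{x\in[0,1]^U : Ax\le L\}.
\]
It has constant factor approximations for every $A$. The ratio is $1-e^{-1}$ for
monotone functions~\cite{CCPV}, and at least $0.401$ in general~\cite{BF}. In this
approach, the dependence on the constraints therefore lies in the rounding step.

Kulik, Shachnai and Tamir~\cite{KST} showed that for fixed $d$ and sufficiently
large width, rounding loses only a factor $1-\eps$. Together with an enumeration
step, this turns an $\alpha$-approximation for the continuous problem into an
$(\alpha-\eps)$-approximation for the discrete one. For unbounded $d$,
independent sampling gives such a rounding once the width is of order
$\eps^{-2}\log (d/\eps)$.

Below this width, the sample has to be repaired. Chekuri, Vondr\'ak and
Zenklusen~\cite{CVZ} formalized the repair as a \emph{contention resolution
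scheme}. A scheme of \emph{balance} $\kappa$ for $x$ is a randomized map $\pi$ such
that $\pi(R)$ is a feasible subset of $R$, and $\Pr[i\in\pi(R)]\ge\kappa x_i$ for
all $i$ when $R\sim x$. They showed that the best balance equals the
\emph{correlation gap}~\cite{ADSY} of the constraints, and that schemes with an
additional monotonicity property round the continuous problem. Schemes have been
constructed for column-sparse matrices~\cite{BKNS,BSSX,CQT}, for routing on paths
and trees~\cite{CVZ}, and for geometric packing~\cite{EHR}.

Each of these constructions uses the structure of its matrices. A bound on the
integrality gap of the linear relaxation seems much weaker than what is needed.
It provides a random feasible set with the right marginals, but the elements of
this set may be strongly correlated, which can destroy the value of a submodular
function. This leads to the question that we answer here: does a good rounding
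for linear objectives imply one for submodular objectives?

\subsection{Our Results}

Fix $A\in[0,1]^{d\times U}$ and $W\ge1$. Let $\beta_W(A)$, $\mu_W(A)$ and
$\kappa_W(A)$ be the largest numbers $\beta,\mu,\kappa\in[0,1]$ such that, for
every budget vector $L$ of width $W$ and every $x\in P(L)$,
\begin{itemize}
\item for every weight vector $w\ge0$, some feasible set $S$ has
$w(S)\ge\beta\, w\cdot x$;
\item for every non-negative submodular $f$, some feasible set $S$ has
$f(S)\ge\mu F(x)$;
\item there is a contention resolution scheme of balance $\kappa$ for $x$.
\end{itemize}
Thus $1/\beta_W(A)$ is the integrality gap of the linear program. Both $\mu_W(A)$
and $\kappa_W(A)$ are clearly at most $\beta_W(A)$. Our main result
(Theorem~\ref{thm:main}) is a converse that holds for \emph{every} matrix:
\[
\mu_W(A)\ \ge\ \frac{\beta_W(A)^2}{8},\qquad
\kappa_W(A)\ \ge\ \frac{\beta_W(A)^2}{8}.
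\]
Theorem~\ref{thm:tight} shows that both bounds are tight up to logarithmic
factors in $1/\beta$.

We then remove the constant loss when the linear gap is close to $1$. If
$\beta_W(A)\ge1-\eps^3$, then at width $O(W/\eps^9)$ we have
$\kappa\ge1-O(\eps)$ and $\mu\ge 1-O(\sqrt\eps)$ (Theorem~\ref{thm:lossless}).
Hence the nearly lossless rounding of~\cite{KST} extends to exactly those classes
of matrices for which it holds with linear objectives
(Corollary~\ref{cor:classes}).

The bounds on $\mu$ are algorithmic. We draw one random set, weight its elements
by marginal values, and call any approximation algorithm for the linear problem.
That algorithm need not be based on linear programming.

Our technique also gives a result on linear packing programs themselves. If $A$
is obtained by stacking $k$ matrices, each with $\beta_W\ge\beta$, then
$\beta_W(A)\ge(\beta/2)^{O(k)}$ (Theorem~\ref{thm:stack}). The analogous statement
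for hereditary discrepancy is false already for two matrices
(see~\cite{Mat}).

It is essential that $\beta_W(A)$ refers to all budgets of width $W$. Split $U$
into $m$ large blocks, and impose $|S\cap s|\le1$ for every set $s$ with one
element in each block. For this one budget vector the linear program has no gap.
But if $f$ counts the blocks that a set meets, then feasible sets have value at
most $1$, while the point $x=(1/m,\dots,1/m)$ has $F(x)$ close to $m$.

\subsection{Recent Developments}

The continuous problem is now well understood. Aggarwal and Du~\cite{AD} improved
the ratio for non-monotone functions to $2\sqrt3-3-\eps$. Chen, Gao, Lin, Sun and
Zhang~\cite{CGLSZ} characterized the optimal ratio over down-closed convex sets,
given oracles for $F$ and its gradient. They showed that the same constant is the
threshold for the discrete problem with a matroid, and attained it for a fixed
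number of knapsack constraints. Our results concern the rounding step, and can be
combined with any algorithm for the continuous problem.

\section{Rounding with an Arbitrary Matrix}

\subsection{Preliminaries}

\paragraph{Notation:}
Inequalities between vectors are coordinatewise, and a scalar added to a vector
is added to each entry. We write $L\ge W$ for a budget vector of width $W$. In this
section and the next, $\beta$ is any number with $0<\beta\le\beta_W(A)$. We use the
integrality gap only through the following observation of Carr and
Vempala~\cite{CV}.

\begin{lemma}\label{lem:cv}
For every $L\ge W$ and $x\in P(L)$ there is a random feasible set $S$ with
$\Pr[i\in S]=\beta x_i$ for all $i$.
\end{lemma}

\begin{proof}
Otherwise, some vector $w$ satisfies $w\cdot\beta x>w(S)$ for all feasible $S$.
Subsets of feasible sets are feasible, so this remains true when the negative
entries of $w$ are replaced by $0$. This contradicts $\beta\le\beta_W(A)$.
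\end{proof}

\paragraph{Overview:}
A random set $R$ may overload many constraints, and we cannot afford a union bound
over them. As in the double sampling argument of Vapnik and
Chervonenkis~\cite{VC}, we compare $R$ with a second sample. We find a large
subset of $R$ whose cost exceeds that of the second sample by at most $W$, in all
constraints simultaneously. Averaging over the second sample gives a fractional
solution that is supported on $R$ and has cost at most $Ax+W$. On subsets of $R$
the function $f$ has a good linear lower bound, so this solution can be rounded as
a linear program. Each of the two steps loses a factor of order $\beta$.

\subsection{A Coupling Theorem}

For each set $T$, Lemma~\ref{lem:cv} will give a subset $g(T)$ that costs little
more than $T\setminus g(T)$. We have no control over the form of this split. The
next lemma shows that a uniformly random split nevertheless agrees with one of
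the prescribed splits, on a uniformly random set $T$. Its proof is the linear
algebra argument familiar from the Sauer--Shelah lemma (see,
e.g.,~\cite{FP,Smo}).

\begin{lemma}\label{lem:bij}
Let $V$ be a finite set, and let $g(T)\subseteq T$ be given for every
$T\subseteq V$. There is a bijection $\psi:2^V\to2^V$ such that
$\psi(T)\cap T=g(T)$ for all $T$.
\end{lemma}

\begin{proof}
Consider the square matrix whose $(T,R)$ entry is $1$ if $R\cap T=g(T)$, and $0$
otherwise. As a function of $z=\one_R$, row $T$ is the polynomial
\[
\prod_{i\in g(T)}z_i\prod_{i\in T\setminus g(T)}(1-z_i).
\]
This is $\pm\prod_{i\in T}z_i$ plus monomials indexed by proper subsets of $T$.
The multilinear monomials are linearly independent on $\{0,1\}^V$, and hence so
are the rows. The determinant is therefore non-zero, and any non-zero term of its
expansion gives $\psi$.
\end{proof}

\begin{theorem}\label{thm:coupling}
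For every $v\in[0,1]^U$ there are jointly distributed random sets $V,R,S,N$ such
that
\begin{enumerate}
\item $V\sim v$ and, given $V$, the set $R$ is a uniformly random subset of $V$;
\item $S\subseteq R$ and $N\subseteq V\setminus R$;
\item $A\one_S\le A\one_N+W$;
\item for $i\in V$, $\ \Pr[i\in S\mid V]=\beta/4$ and
$\Pr[i\in N\mid V]=(2-\beta)/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $T\subseteq U$, apply Lemma~\ref{lem:cv} to the point $\one_T/2$ with the
budgets $\max\{W,(A\one_T)_r/2\}$, $1\le r\le d$. We obtain a random set
$g(T)\subseteq T$ that contains each element of $T$ with probability $\beta/2$. In
each row, the cost of $g(T)$ is at most $W$ or at most half the cost of $T$. In
either case,
\[
A\one_{g(T)}\le A\one_{T\setminus g(T)}+W .
\]
Draw all the sets $g(T)$. Independently of them, draw $V\sim v$ and a uniformly
random subset $T$ of $V$. Let $\psi$ be a bijection as in Lemma~\ref{lem:bij},
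chosen as a function of $V$ and $g$ only, and put
\[
R=\psi(T),\qquad S=g(T),\qquad N=T\setminus g(T).
\]
Given $V$ and $g$, the set $R$ is uniform, which proves (1). Property (2) follows
from $R\cap T=g(T)$, and (3) was shown above. Given $V$, an element of $V$ lies in
$T$ with probability $1/2$, and then lies in $g(T)$ with probability $\beta/2$.
This proves (4).
\end{proof}

By (1), the pair $(V,R)$ has independent coordinates. Element $i$ lies in $R$ with
probability $v_i/2$, and in $V\setminus R$ with probability $v_i/2$.

\subsection{A Rounding Algorithm}

Given an order on $U$, let $R_{<i}$ be the set of elements of $R$ that precede
$i$, and define
\[
w_i(R)=\max\{0,\ f_{R_{<i}}(i)\}.
\]
The standard properties of these weights are collected in
Lemma~\ref{lem:weights} in the Appendix.

\medskip
\noindent{\bf Rounding by a Single Linear Problem}\\
{\bf Input:} An instance $(f,A,L)$, a sampling vector $p\in[0,1]^U$, and a
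$\gamma$-approximation algorithm $\mathcal{A}$ for finding a feasible set of
maximum weight, for non-negative weights.
\begin{enumerate}
\item Draw $R\sim p$ and, independently, a uniformly random order on $U$.
\item Run $\mathcal{A}$ with weight $w_i(R)$ for $i\in R$ and weight $0$ for
$i\notin R$.
\item Return the elements of positive weight in the solution of $\mathcal{A}$.
\end{enumerate}

The output is always feasible. Let $\Lambda$ be the optimal value of the linear
problem in Step 2. By Lemma~\ref{lem:weights}(c), the expected value of the output
is at least $f(\emptyset)+\gamma\E[\Lambda]$. Since $f(\emptyset)\ge0$, for any
$c\in[0,1]$,
\begin{equation}\label{eq:suffices}
\E[\Lambda]\ge c\,\bigl(F(x)-f(\emptyset)\bigr)
\quad\Longrightarrow\quad
\E[f(\text{output})]\ge\gamma c\,F(x).
\end{equation}

\begin{theorem}\label{thm:main}
Let $A\in[0,1]^{d\times U}$, $W\ge1$ and $\beta=\beta_W(A)$. Then
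\[
\beta^2/8\le\mu_W(A)\le\beta
\qquad\text{and}\qquad
\beta^2/8\le\kappa_W(A)\le\beta .
\]
Moreover, for $L\ge W$ and $x\in P(L)$, the algorithm with $p=x/2$ returns a
feasible set of expected value at least $\gamma\beta^2F(x)/8$.
\end{theorem}

\begin{proof}
The upper bounds are immediate. Let $L\ge W$ and $x\in P(L)$. Apply
Theorem~\ref{thm:coupling} with $v=x$, so that $R\sim x/2$, and define
\[
y(R)=\E[\one_S\mid R].
\]
This vector lies in $[0,1]^U$ and is supported on $R$. Given $R$, an element
$i\notin R$ lies in $V$ with probability $(x_i/2)/(1-x_i/2)\le x_i$. Hence
$\E[\one_N\mid R]\le x$, and
\[
Ay(R)\le A\,\E[\one_N\mid R]+W\le Ax+W\le2L .
\]
Thus $y(R)/2\in P(L)$ for every outcome $R$.

For contention resolution, given a set drawn from $x$, take a uniformly random
subset $R$ of it and apply Lemma~\ref{lem:cv} to $y(R)/2$. The result is a feasible
subset of $R$ that contains $i$ with probability
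$(\beta/2)\E[y_i(R)]=\beta^2x_i/8$.

For the algorithm, fix the order on $U$. By the definition of $\beta$ we have
$\Lambda\ge(\beta/2)\sum_iw_i(R)y_i(R)$. Furthermore,
\begin{align*}
\E\Bigl[\sum_iw_i(R)y_i(R)\Bigr]
&=\E\Bigl[\sum_{i\in S}w_i(R)\Bigr]
\ \ge\ \E\Bigl[\sum_{i\in S}w_i(V)\Bigr]\\
&=\frac\beta4\,\E\Bigl[\sum_{i\in V}w_i(V)\Bigr]
\ \ge\ \frac\beta4\bigl(F(x)-f(\emptyset)\bigr).
\end{align*}
The inequalities are parts (a) and (b) of Lemma~\ref{lem:weights}, and the second
equality is Theorem~\ref{thm:coupling}(4). Now \eqref{eq:suffices} gives the
guarantee of the algorithm. Taking for $\mathcal{A}$ an exact algorithm gives the
bound on $\mu_W(A)$.
\end{proof}

The coupling appears only in the analysis. In particular, polynomial time
algorithms with ratio $\alpha$ for the continuous problem and ratio $\gamma$ for
the linear problem yield a polynomial time randomized
$(\alpha\gamma\beta^2/8)$-approximation for the submodular problem.

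\section{Intersections and Nearly Lossless Rounding}

\subsection{A Smoothing Lemma}

The entries of $y(R)$ are large on average, but may vanish for many outcomes $R$.
We make them concentrated by conditioning only on a small random part of $R$. The
variance estimate below is the usual tensorization of maximal
correlation~\cite{Wit}.

\begin{lemma}\label{lem:smooth}
Let $v\in[0,1]^U$, $0<\rho\le1$ and $Q\sim\rho v/2$. There are vectors
$y(Q)\in[0,1]^U$, supported on $Q$, and $h(Q)\in\mathbb{R}^U$ such that
\begin{enumerate}
\item $Ay(Q)\le Ah(Q)+W$;
\item $|h_i(Q)|\le v_i$ and
$\E[h_i(Q)]=\bigl(\frac{1-\beta}2+\frac{\beta\rho}4\bigr)v_i$;
\item if $v_i>0$ then, given $i\in Q$, the entry $y_i(Q)$ has mean $\beta/2$ and
variance at most $\beta\rho/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $V,R,S,N$ from Theorem~\ref{thm:coupling}. Form $Q$ by keeping each element
of $R$ with probability $\rho$, using fresh independent coins. Define
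\[
y(Q)=\E[\one_{S\cap Q}\mid Q],\qquad
h(Q)=\E[\one_N-\one_{S\setminus Q}\mid Q].
\]
Property (1) follows from $A\one_S\le A\one_N+W$. Both $N$ and $S\setminus Q$ are
subsets of $V\setminus Q$. The pair $(V,Q)$ has independent coordinates and
$Q\subseteq V$, so $\Pr[i\in V\setminus Q\mid Q]\le v_i$. Hence $|h_i|\le v_i$.
Also $\E[h_i]=(2-\beta)v_i/4-(1-\rho)\beta v_i/4$, which proves (2).

For (3), let $\phi(R)=\Pr[i\in S\mid R]$, and condition on $i\in Q$. Then $i\in R$,
the other coordinates of $(R,Q)$ keep their distribution, and
$y_i(Q)=\E[\phi(R)\mid Q]$. The variable $\phi(R)$ lies in $[0,1]$ and has mean
$(\beta v_i/4)/(v_i/2)=\beta/2$, so its variance is at most $\beta/2$.

For $j\ne i$ with $v_j>0$, let $\xi_j$ and $\eta_j$ be the indicators of $j\in R$
and of $j\in Q$, normalized to mean $0$ and variance $1$. Then
$\E[\xi_j\mid\eta_j]=r_j\eta_j$, where
\[
r_j^2=\frac{\rho\,(1-v_j/2)}{1-\rho v_j/2}\le\rho .
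\]
Expand $\phi(R)=\sum_Ja_J\prod_{j\in J}\xi_j$. By independence of the coordinates,
$y_i(Q)=\sum_Ja_J\prod_{j\in J}r_j\eta_j$. The products of the $\xi_j$ are
orthonormal, and so are the products of the $\eta_j$. The variance of $y_i(Q)$ is
therefore at most $\rho\sum_{J\ne\emptyset}a_J^2\le\rho\beta/2$.
\end{proof}

\subsection{Intersecting Several Systems}

Two contention resolution schemes of constant balance need not keep any common
element of a sample. The concentration in Lemma~\ref{lem:smooth} lets us avoid
this.

\begin{theorem}\label{thm:stack}
Let $A$ consist of the rows of matrices $A_1,\dots,A_k$ over the same universe.
Put $\beta_j=\beta_W(A_j)$ and $\beta_*=\min_j\beta_j$. Then
\[
\beta_W(A)\ \ge\ \kappa_W(A)\ \ge\
\frac{\beta_*}{64k}\prod_{j=1}^k\frac{\beta_j^2}{8}.
\]
\end{theorem}

\begin{proof}
Let $L\ge W$ consist of the budget vectors $L^1,\dots,L^k$, and let $x\in P(L)$.
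Set $\rho=\beta_*/(16k)$. From the given sample keep each element with probability
$\rho/2$, obtaining $Q\sim\rho x/2$. Let $y^j=y^j(Q)$ be the vector of
Lemma~\ref{lem:smooth} for $A_j$, $\beta_j$ and $v=x$. Then
$A_jy^j\le A_jx+W\le2L^j$. Given $Q$, apply Lemma~\ref{lem:cv} to each $y^j/2$
independently, and return the intersection of the $k$ sets. It is a subset of $Q$
that satisfies all the constraints.

By Chebyshev's inequality,
\[
\Pr\bigl[y^j_i<\beta_j/4\mid i\in Q\bigr]
\le\frac{\beta_j\rho/2}{(\beta_j/4)^2}\le\frac1{2k}.
\]
So with probability at least $\rho x_i/4$ we have $y_i^j\ge\beta_j/4$ for all $j$.
In that case $i$ is returned with probability at least $\prod_j(\beta_j^2/8)$.
\end{proof}

By Theorem~\ref{thm:main}, $\mu_W(A)$ is then also bounded below in terms of
$\beta_1,\dots,\beta_k$. An exponential dependence on $k$ is necessary. Indeed, a
totally unimodular $0/1$ matrix has $\beta_1\ge1/2$, since budgets can be rounded
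down to integers. The complete graph on $2^k$ vertices is a union of $k$ bipartite
graphs. Its edge constraints thus consist of $k$ totally unimodular systems, and
their integrality gap is at least $2^{k-1}$.

\subsection{Rounding Instances of Large Width}

Throughout this subsection assume that $0<\eps\le1/20$ and
$\beta_W(A)\ge1-\eps^3$. Set
\[
\beta=1-\eps^3,\qquad\rho=\eps^2,\qquad k=\lceil16/\eps^7\rceil,
\qquad W'=70W/\eps^9 .
\]
With these parameters, the vector $2y(Q)$ of Lemma~\ref{lem:smooth} is close to
$\one_Q$. Its cost is charged to $2h(Q)$, which has about the same mean as
$\one_Q$ but may be much larger. We therefore draw the sample in many rounds, and
stop using an element once too much has been charged to it.

\begin{lemma}\label{lem:small}
Let $x\in[0,\eps]^U$ and $R\sim x$. There is a vector $z(R)\in[0,1]^U$, supported
on $R$, such that
\[
Az(R)\le(1+4\eps)Ax+2kW
\qquad\text{and}\qquad
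\E[z(R)]\ge(1-4\eps)x .
\]
\end{lemma}

\begin{proof}
We may ignore the elements with $x_i=0$. Let $R_1,\dots,R_k\sim x/k$ be
independent. We define vectors $y^t,h^t$ in rounds $t=1,\dots,k$. Call $i$
\emph{active} in round $t$ if
\[
2\sum_{s<t}h^s_i\le(1+3\eps)x_i .
\]
Let $v^t_i=2x_i/(k\rho)\le1$ for active $i$, and $v^t_i=0$ otherwise. Let $Q_t$ be
the set of active elements of $R_t$. Given the earlier rounds,
$Q_t\sim\rho v^t/2$. Let $y^t,h^t$ be the vectors that Lemma~\ref{lem:smooth}
assigns to $Q_t$ for $v=v^t$.

We have $|2h^t_i|\le4x_i/(k\rho)\le\eps x_i$. An inactive element has $h_i^t=0$,
and so remains inactive. Hence $2\sum_th^t\le(1+4\eps)x$ for every outcome. As $A$
is non-negative,
\begin{equation}\label{eq:load}
A\sum_t2y^t\le(1+4\eps)Ax+2kW .
\end{equation}

Next we show that each element $i$ is active in all rounds with probability at
least $1-\eps$. Given the earlier rounds, the mean of $2h^t_i$ is
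$(1-\beta+\beta\rho/2)v^t_i\le(1+2\eps)x_i/k$. Subtracting these conditional means
from the partial sums of $2h_i^t$ gives a martingale. Its final variance is at most
$k\,(4x_i/(k\rho))^2\le\eps^3x_i^2$. If $i$ becomes inactive, the martingale exceeds
$\eps x_i$ at some time. By Kolmogorov's maximal inequality for martingales, this
has probability at most $\eps$.

Let $z^t_i=\min\{1,2y^t_i\}\ge1-|1-2y^t_i|$. By Lemma~\ref{lem:smooth}(3), given
the earlier rounds and $i\in Q_t$, the mean of $z_i^t$ is at least
$\beta-\sqrt{2\rho}\ge1-2\eps$. Therefore
\[
\E\Bigl[\sum_tz_i^t\Bigr]\ge(1-2\eps)(1-\eps)x_i .
\]
Put $\hat z_i=\min\{1,\sum_tz^t_i\}$. If $i$ lies in $X$ of the sets $R_t$, this
truncation loses at most $\binom X2$, whose mean is at most
$x_i^2/2\le\eps x_i/2$. Thus $\E[\hat z]\ge(1-4\eps)x$. By \eqref{eq:load},
$\hat z$ always satisfies the required cost bound.

Finally, $\hat z$ is supported on $\bigcup_tR_t$, which contains each $i$
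independently with probability at most $x_i$. Add elements to this union
independently so as to obtain $R\sim x$, and let $z(R)=\E[\hat z\mid R]$.
\end{proof}

\begin{lemma}\label{lem:balance}
$\kappa_{W'}(A)\ge1-10\eps$.
\end{lemma}

\begin{proof}
Let $L\ge W'$, $x\in P(L)$ and $R\sim x$. Assign each element of $R$ independently
and uniformly to one of $m=\lceil1/\eps\rceil$ parts. Each part is distributed as
a sample from $x/m\in[0,\eps]^U$. Apply Lemma~\ref{lem:small} to each part, and let
$z$ be the sum of the $m$ vectors. Then $z\le\one_R$ and $\E[z]\ge(1-4\eps)x$.
Since $2kmW\le68W/\eps^8\le\eps W'$, we have
\[
Az\le(1+4\eps)Ax+2kmW\le(1+5\eps)L .
\]
Applying Lemma~\ref{lem:cv} to $z/(1+5\eps)$ gives a scheme of balance at least
$(1-\eps^3)(1-4\eps)/(1+5\eps)\ge1-10\eps$.
\end{proof}

This scheme need not be monotone in the sense of~\cite{CVZ}, so it might discard
an element exactly when its marginal value is large. The random order in our
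algorithm limits the resulting loss.

\begin{lemma}\label{lem:order}
Suppose that $x$ has a contention resolution scheme of balance $1-\delta$, where
$\delta\le1/2$. Then the algorithm with $p=x$ returns a feasible set of expected
value at least $\gamma(1-\sqrt{2\delta})F(x)$.
\end{lemma}

\begin{proof}
Generate the order by independent uniform times $\tau_j\in[0,1]$. Let $\omega_i$ be
the average of $w_i(R)$ over the times. It is a function of $R\setminus\{i\}$. We
first show that
\begin{equation}\label{eq:moment}
\E[\omega_i^2]\le2\,\E[\omega_i]^2 .
\end{equation}
Let $R(t)=\{j\in R\setminus\{i\}:\tau_j<t\}$, which contains each $j\neq i$
independently with probability $tx_j$. Fix $a>0$. By submodularity, the times
$t\in[0,1]$ with $f_{R(t)}(i)>a$ form an initial interval. Denote its length by
$X_a$, and put $\sigma(t)=\Pr[f_{R(t)}(i)>a]$. For $t+t'\le1$, the set $R(t+t')$
can be coupled to contain independent copies of $R(t)$ and $R(t')$. Hence
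$\sigma(t+t')\le\sigma(t)\sigma(t')$, and
\[
\E[X_a^2]=2\int_0^1t\,\sigma(t)\,dt
=2\iint_{\substack{t,t'\ge0\\ t+t'\le1}}\sigma(t+t')\,dt\,dt'
\le2\Bigl(\int_0^1\sigma(t)\,dt\Bigr)^2=2\,\E[X_a]^2 .
\]
Since $\omega_i=\E\bigl[\int_0^\infty X_a\,da\mid R\bigr]$, the inequalities of
Jensen and Minkowski give
\[
\E[\omega_i^2]^{1/2}\le\int_0^\infty\E[X_a^2]^{1/2}\,da\le\sqrt2\,\E[\omega_i],
\]
which is \eqref{eq:moment}.

Run the scheme $\pi$ on $R$, independently of the times. Conditioning on $i\in R$
does not change the distribution of $\omega_i$, and
$\Pr[i\notin\pi(R)\mid i\in R]\le\delta$. By the Cauchy--Schwarz inequality and
\eqref{eq:moment},
\[
\E\bigl[\omega_i\one_{i\in\pi(R)}\bigr]\ge(1-\sqrt{2\delta})\,x_i\,\E[\omega_i].
\]
As $\pi(R)$ is feasible, summing over $i$ and using Lemma~\ref{lem:weights}(b)
gives
\[
\E[\Lambda]\ge(1-\sqrt{2\delta})\,\E\Bigl[\sum_{i\in R}w_i(R)\Bigr]
\ge(1-\sqrt{2\delta})\bigl(F(x)-f(\emptyset)\bigr).
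\]
The lemma follows from \eqref{eq:suffices}.
\end{proof}

Lemmas~\ref{lem:balance} and~\ref{lem:order} together prove the following.

\begin{theorem}\label{thm:lossless}
Let $0<\eps\le1/20$, $\beta_W(A)\ge1-\eps^3$ and $W'=70W/\eps^9$. Then
\[
\kappa_{W'}(A)\ge1-10\eps
\qquad\text{and}\qquad
\mu_{W'}(A)\ge1-\sqrt{20\eps}.
\]
For $L\ge W'$ and $x\in P(L)$, the algorithm with $p=x$ returns a feasible set of
expected value at least $\gamma(1-\sqrt{20\eps})F(x)$.
\end{theorem}

For a class $\mathcal{C}$ of matrices, define $\beta_W(\mathcal{C})$,
$\mu_W(\mathcal{C})$ and $\kappa_W(\mathcal{C})$ as infima over the class. All three
are non-decreasing in $W$. Theorems~\ref{thm:main} and~\ref{thm:lossless} give a
characterization.

\begin{corollary}\label{cor:classes}
Let $\mathcal{C}$ be any class of matrices with entries in $[0,1]$.
\begin{enumerate}
\item For each $W\ge1$, if one of $\beta_W(\mathcal{C})$, $\mu_W(\mathcal{C})$,
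$\kappa_W(\mathcal{C})$ is positive, then all three are.
\item If one of them tends to $1$ as $W\to\infty$, then all three do.
\end{enumerate}
\end{corollary}

For an illustration, suppose that $A$ has hereditary discrepancy at most $D$. That
is, every set of columns has a signing whose sum is at most $D$ in absolute value
in each row. The bitwise rounding of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}
rounds any fractional point with error at most $D$ in each row. Since each signing
may be negated, this can be done without decreasing a given linear objective.
Applying it to $(1-D/W)x$ shows that $\beta_W(A)\ge1-D/W$ for $W\ge D$. Thus width
$\max\{1,D\}\cdot\mathrm{poly}(1/\eps)$ suffices for rounding every non-negative
submodular function within $1-\eps$, however many rows $A$ has. Matrices with a
fixed number of rows, as in~\cite{KST}, form one class with bounded $D$.

\section{The Quadratic Loss Is Necessary}

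We now show that the two factors of $\beta$ in Theorem~\ref{thm:main} can both be
lost. The universe is divided into blocks. With unit budgets, a feasible set has
to choose one block, and then an independent set in a graph on that block. The
graphs are arranged so that a fractional point which makes the first choice costly
for a linear objective also forces up the budgets of many edges. This makes the
second choice cheap.

We need a bound of a type familiar from the study of $t$-intersecting families.

\begin{lemma}\label{lem:agree}
Let $X,Y\subseteq\{1,2,3\}^K$ have densities $a$ and $b$. If every $u\in X$ agrees
with every $u'\in Y$ in at least $t$ coordinates, then $ab\le4^{-t}$.
\end{lemma}

\begin{proof}
For $\lambda\in\mathbb{C}$, let $T_\lambda$ be the $|K|$-fold tensor power of the
$3\times3$ matrix with diagonal entries $(1+2\lambda)/3$ and other entries
$(1-\lambda)/3$. It has an orthonormal eigenbasis, and its eigenvalues are powers
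of $\lambda$. So the polynomial
$\Phi(\lambda)=3^{-|K|}\one_X^{\mathsf T}T_\lambda\one_Y$ satisfies
$|\Phi(\lambda)|\le\sqrt{ab}$ for $|\lambda|\le1$. Also $\Phi(0)=ab$, and by
assumption $(1+2\lambda)^t$ divides $\Phi$. Hence
\[
\Phi(\lambda)\Bigl(\frac{2+\lambda}{1+2\lambda}\Bigr)^t
\]
is a polynomial, and its modulus on the unit circle is at most $\sqrt{ab}$. The
maximum principle at $\lambda=0$ gives $2^tab\le\sqrt{ab}$.
\end{proof}

Fix an integer $t\ge1$, and put $M=2^t$, $m=tM$ and $q=m+2$. A \emph{transversal}
of some blocks is a set consisting of one element from each. We define disjoint
blocks $U_1,\dots,U_m$ in turn. Let $K_j$ be the set of transversals of
$U_1,\dots,U_{j-1}$, so that $K_1=\{\emptyset\}$. Define a graph on the vertex set
\[
\Gamma_j=\{1,\dots,M\}\times\{1,2,3\}^{K_j}
\]
by joining $(a,u)$ to $(a',u')$ if $a\ne a'$ and $u,u'$ agree in at most $t$
coordinates. The block $U_j$ consists of $q$ copies of each vertex of $\Gamma_j$.
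The matrix $A$ has two kinds of rows.
\begin{itemize}
\item For each transversal $s$ of $U_1,\dots,U_m$, it has the row $\one_s$.
\item For each pair $i,i'\in U_j$ of copies of adjacent vertices $(a,u)$ and
$(a',u')$, it has an \emph{edge row of block $j$},
\[
\one_{\{i,i'\}}+\frac1t\sum_{s\in K_j:\ u_s=u'_s}\one_s .
\]
\end{itemize}
The last sum has at most $t$ terms. Hence all entries lie in $[0,1]$, and every row
sum is at most $q$.

\begin{claim}\label{cl:linear}
$\beta_1(A)\ge1/(6tM)$.
\end{claim}

\begin{proof}
Let $L\ge1$ and $x\in P(L)$, and let $\hat x_j$ be the largest entry of $x$ in
$U_j$. A set $S\subseteq U_j$ has cost at most $1$ in every row other than the edge
rows of block $j$. In the edge row of $i,i'\in U_j$, its cost is
$|S\cap\{i,i'\}|$. Grouping the elements by the label $a$ therefore partitions
$U_j$ into $M$ feasible sets.

Suppose that $\sum_{l<j}\hat x_l\ge2t$, and let $s\in K_j$ consist of elements
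attaining these maxima. Since $Ax\le L$, every edge row of block $j$ with
$u_s=u'_s$ has budget at least $2$. In this case, grouping the elements by $u_s$
partitions $U_j$ into only three feasible sets.

The remaining blocks form an initial segment on which the values $\hat x_j$ sum to
at most $2t+1$. Let $w\ge0$, and let $w^*$ be the largest weight of a feasible set.
Then
\[
w\cdot x\le\sum_j\hat x_j\,w(U_j)\le\bigl((2t+1)M+3m\bigr)w^*\le6tMw^* .
\qedhere
\]
\end{proof}

\begin{claim}\label{cl:sub}
$\mu_1(A)\le4/(tM^2)$ and $\kappa_1(A)\le8/M^2$.
\end{claim}

\begin{proof}
Let all budgets be $1$ and all entries of $x$ be $1/q$. Then $x\in P(L)$. A
feasible set lies in a single block $U_j$, and its vertices form an independent set
in $\Gamma_j$. Split this independent set by the label $a$ into $M$ subsets of
$\{1,2,3\}^{K_j}$. By Lemma~\ref{lem:agree}, the densities of any two of them have
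product at most $M^{-2}$, so all but the largest have density at most $1/M$. A
feasible set therefore uses at most a $2/M$ fraction of $\Gamma_j$.

Let $f(S)$ be the sum over $j$ of the fraction of vertices of $\Gamma_j$ that have a
copy in $S$. This is a coverage function, and $F(x)\ge(1-e^{-1})m\ge m/2$. Feasible
sets have value at most $2/M$. Hence $\mu_1(A)\le4/(mM)=4/(tM^2)$.

Now give each element of $U_j$ weight $1/|\Gamma_j|$, so that $w\cdot x=m$. The
number $X$ of copies of a given vertex in $R\sim x$ satisfies
\[
\E[\max\{0,X-3t\}]\le\E[2^{X-3t}]\le e/M^3 .
\]
Count separately the first $3t$ sampled copies of each vertex and the remaining
ones. This shows that every scheme has $\E[w(\pi(R))]\le3t\cdot2/M+em/M^3$.
Dividing by $m$ gives $\kappa_1(A)\le6/M^2+e/M^3\le8/M^2$.
\end{proof}

The two claims prove the following.

\begin{theorem}\label{thm:tight}
For every integer $t\ge1$ and $M=2^t$ there is a matrix $A$ with entries in $[0,1]$
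such that
\[
\beta_1(A)\ge\frac1{6tM},\qquad
\mu_1(A)\le\frac4{tM^2},\qquad
\kappa_1(A)\le\frac8{M^2}.
\]
Consequently, neither lower bound in Theorem~\ref{thm:main} can be improved to
$\Omega(\beta^{c})$ with $c<2$. For $\mu$, this holds already for coverage
functions.
\end{theorem}

\section{Discussion}

For knapsack constraints, the integrality gap of the linear relaxation, that of
the multilinear relaxation, and the correlation gap are at most quadratically
apart once all budgets are taken into account. To obtain a constant factor
approximation for submodular objectives over a class of matrices, it is therefore
enough to round the linear program.

Our constants are general rather than sharp. For particular classes, such as
column-sparse matrices, the specialized schemes cited in the introduction give
better ratios. We have not optimized the powers of $\eps$ in
Theorem~\ref{thm:lossless}, and it would be useful to know how much additional
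width is really needed.

Two further questions remain. First, our rounding algorithm is efficient, but the
contention resolution schemes are only shown to exist, and they need not be
monotone. Does a bounded integrality gap also imply a monotone scheme of constant
balance? Second, the matrices of Theorem~\ref{thm:tight} are extremely large. Can
the quadratic loss occur for matrices of size polynomial in $1/\beta$?

\appendix

\section{Basic Properties of Marginal Weights}

\begin{lemma}\label{lem:weights}
Let $f$ be submodular, fix an order on $U$, and let
$w_i(R)=\max\{0,f_{R_{<i}}(i)\}$.
\begin{enumerate}
\item[(a)] If $R\subseteq V$, then $w_i(R)\ge w_i(V)$ for every $i$.
\item[(b)] $\sum_{i\in R}w_i(R)\ge f(R)-f(\emptyset)$.
\item[(c)] If $S\subseteq R$ and $w_i(R)>0$ for all $i\in S$, then
$f(S)\ge f(\emptyset)+\sum_{i\in S}w_i(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from submodularity, since $R_{<i}\subseteq V_{<i}$. For every set
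$S$ we have the telescoping sum
\[
f(S)-f(\emptyset)=\sum_{i\in S}f_{S_{<i}}(i).
\]
Taking $S=R$ gives (b). Under the assumptions of (c), each term satisfies
$f_{S_{<i}}(i)\ge f_{R_{<i}}(i)=w_i(R)$, which gives (c).
\end{proof}

\end{document}
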